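\documentclass[aps,reprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Lattice Gauge Theory of Heteropolymers with a Prescribed Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice heteropolymers can be mapped to a $\mathbb Z_2$ lattice gauge theory (LGT) with no sign problem, but the known mapping sums over sequences and pins the chain length only with many fermion flavors. We remove both restrictions. For every sequence, in any dimension and at any filling, we construct a short-range, sign-problem-free $\mathbb Z_2$ gauge Hamiltonian with exactly one vacuum state per self-avoiding conformation. The number of qubits per site is independent of the chain length, and the gap is at least inverse polynomial. A variant has a unique vacuum, from which a single-site measurement yields the exact Gibbs state with probability close to one. We also prove that classical encodings cannot do the same. For almost all sequences of length $\ell$, a local action needs $\Omega(\log\ell)$ modes per site even if it contains fermions, and a local few-body classical Hamiltonian needs a power of $\ell$.
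\end{abstract}
\maketitle

Lattice models of proteins were introduced to explain how a given sequence of residues selects its structures \cite{Lau}. The conformations that matter are compact, and sampling them calls for specialized Monte Carlo (MC) methods \cite{Grassberger,Mansfield}. This difficulty has prompted a search for encodings suited to quantum hardware, where qubits are scarce and interact mainly with their neighbors.

Encodings that attach qubits to residues \cite{Perdomo,Babbush,Robert,Irback} fix the sequence, but the connectivity they demand grows with the chain length \cite{Scheiber}. Quadratic unconstrained binary optimization (QUBO) encodings that attach qubits to lattice links \cite{Micheletti,Slongo} follow the geometry, but admit unwanted rings. Panizza, Roggero, Hauke, and Faccioli \cite{Panizza} removed the rings with a fermion determinant and obtained a $\mathbb Z_2$ LGT without a sign problem. As they point out, their theory cannot in general select a primary sequence. Moreover, with $M$ fermion flavors its length fluctuations are of order $\ell/\sqrt M$. More recently, Rattacaso \emph{et al.} \cite{Rattacaso} built a local parent Hamiltonian for the uniform superposition of the Hamiltonian cycles of a planar rectangle. Their analysis uses a conjectured completeness property of the local moves. Temperature and sequence are added afterwards, by imaginary-time evolution and by a circuit.

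In this work, we construct an LGT whose vacuum states are exactly the conformations of a prescribed sequence, with a constant number of qubits per site. The sequence is stored once, in the couplings, and a single quantum particle compares it with the chain. We bound the gap, derive a version whose unique vacuum contains the Gibbs state, and show that neither a determinant nor a QUBO can replace this particle at constant cost. We build on the history states of Feynman and Kitaev \cite{Feynman,Kitaev}, on the detection of illegal states through their evolution \cite{AGIK}, and on quantum layers placed over classical ones \cite{GI,BCW}.

{\bf From sequences to LGT:} Consider a box of $N$ sites in $\mathbb Z^d$, $d\ge2$. We list its sites $x_1,\dots,x_N$ along a fixed back-and-forth path, the \emph{snake}. Let $s=s_1\cdots s_\ell$ be a sequence over $D$ letters, with $2\le\ell\le N$. A \emph{conformation} is a self-avoiding walk $\gamma=(\gamma_1,\dots,\gamma_\ell)$ in the box, with residue $s_i$ at $\gamma_i$. Our target is
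\begin{equation}
\mathcal Z_s=\sum_\gamma e^{-\beta E(\gamma)},\quad
E(\gamma)=\sum_{i+1<j}C_{s_is_j}\,\delta_{|\gamma_i-\gamma_j|,1},
\end{equation}
where $C$ is a real symmetric matrix with entries bounded in modulus by $J$.

The degrees of freedom form two layers. In the \emph{background}, each link is inactive or carries one of two arrows, and $\hat B_{xy}$ projects on the active states. Each site holds a letter $\eta_x\in\{0,\dots,D\}$, with $0$ denoting a vacancy, a charge bit $g_x$, and a counting bit $h_x$. An occupied site is a \emph{head} if it has no incoming arrow, and a \emph{tail} if it has no outgoing arrow.

In the \emph{matter} layer, each site holds a mark bit, a pointer bit, and a messenger register. The latter contains $\triangleleft$, $\triangleright$, or a \emph{cargo} $c$. The cargo is either empty ($c=0$) or a letter, which may carry a flag: $a$, $a^+$, or $a^-$. Altogether we need
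\begin{equation}
q=2d+4+\lceil\log_2(D+1)\rceil+\lceil\log_2(3D+3)\rceil
\label{eq:q}
\end{equation}
qubits per site. We write $\tilde s$ for the sequence with its first letter flagged $+$ and its last letter flagged $-$. Likewise, $\tilde\eta_x$ is the letter at $x$, flagged $+$ at a head and $-$ at a tail.

The Hamiltonian is
\begin{equation}
\hat H=\hat H_{\rm rule}+\hat H_{\rm move}+\hat H_{\rm check}.
\end{equation}
The diagonal term $\hat H_{\rm rule}$ charges one unit for each unused register value and for each local violation of the following rules.

(R1) A vacant site has no arrows and no mark. An occupied site has at least one arrow, at most one incoming and at most one outgoing. The charge $g_x$ equals 1 exactly at the sites with a single arrow.

(R2) The difference $h_{x_i}-h_{x_{i-1}}$ is 1 if $x_i$ is a head and 0 otherwise, with $h_{x_0}\equiv0$ and $h_{x_N}=1$.

(R3) A tail is unmarked. An arrow that points to a marked site starts from a marked site.

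(R4) Along the snake, the pointer bits read $1^k0^{N-k}$ for some $0\le k\le\ell$. The messenger registers read $\triangleleft\cdots\triangleleft\,c\,\triangleright\cdots\triangleright$.

Rule (R4) is enforced on consecutive sites. For the messenger, we allow only the pairs $\triangleleft\triangleleft$, $\triangleleft c$, $c\triangleright$, $\triangleright\triangleright$, and forbid $\triangleright$ at $x_1$ and $\triangleleft$ at $x_N$. Rule (R1) implies the $\mathbb Z_2$ Gauss law of Ref.~\cite{Panizza},
\begin{equation}
\hat G_x\equiv(-1)^{\hat g_x}\prod_{y\sim x}(-1)^{\hat B_{xy}}=1 .
\end{equation}

We call a basis state \emph{legal} if it obeys all the rules. By (R1) and (R2), a legal state contains exactly one open chain $\gamma_1,\dots,\gamma_n$, of any length $n\ge2$ and with any letters, and possibly some rings. By (R3), the marked sites of the chain are $\gamma_1,\dots,\gamma_j$ for some $0\le j<n$, and each ring is entirely marked or entirely unmarked. The messenger sits at the unique site that holds a cargo.

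The term $\hat H_{\rm move}$ contains $(|u\rangle-|v\rangle)(\langle u|-\langle v|)$ for each of the following exchanges $u\leftrightarrow v$ of local patterns.

\emph{Hop:} $c\,\triangleright\leftrightarrow\triangleleft\,c$ on consecutive sites of the snake.

\emph{Load:} with the messenger at $x_k$, $1\le k\le\ell$,
\[
(\text{pointer }k-1,\ c=0)\leftrightarrow(\text{pointer }k,\ c=\tilde s_k).
\]

\emph{Read:} with the messenger at an occupied site $y$ that is not a tail, whose predecessor is marked or absent, and whose successor is unmarked,
\[
(y\text{ unmarked},\ c=\tilde\eta_y)\leftrightarrow(y\text{ marked},\ c=0).
\]

Finally, the diagonal term $\hat H_{\rm check}$ charges one unit in each of the following situations.

(C1) The pointer is $k$ and the messenger is at $x_{\max(k,1)}$. Either it is empty and $k=\ell$, or it is loaded and $k=0$, or it is loaded with $k\ge1$ and $c\ne\tilde s_k$.

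(C2) The messenger is loaded, it sits on an unmarked occupied site $y$ whose predecessor is marked or absent, and $c\neq\tilde\eta_y$.

(C3) The cargo is flagged $+$ and sits on a marked site, or it is flagged $-$ and sits on an unmarked occupied site that is not a tail.

Every term acts on one site, its links, and its nearest neighbors. The off-diagonal elements are nonpositive. No term changes the background, so $\hat H$ commutes with all the $\hat G_x$.

{\bf Vacuum states:} Our main result is the following. \emph{For every sequence $s$, the kernel of $\hat H\ge0$ has an orthonormal basis $\{|\Omega_\gamma\rangle\}$ labeled by the conformations of $s$. The background of $|\Omega_\gamma\rangle$ is the chain $\gamma$ and nothing else. Every nonzero eigenvalue is at least}
\begin{equation}
\Delta=[\,2(\ell+1)N\,]^{-2}.
\label{eq:gap}
\end{equation}

To prove this, observe that each move pairs legal states with legal states. The illegal states therefore span an invariant subspace, on which $\hat H\ge1$. On the legal states, $\hat H$ is the Laplacian of the graph of moves plus the diagonal penalties. Its kernel is spanned by the uniform superpositions over the \emph{clean} components of this graph, i.e., those on which no check is ever triggered.

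Within a component, the background is fixed. So are the marks of the rings, because Read never applies on a ring. A state is thus described by the position of the messenger and by the \emph{stage} $(j,k,c)$. Since the messenger can hop anywhere, every check is tested at every stage. Writing $w_j=\tilde\eta_{\gamma_j}$, the moves that change the stage are
\begin{equation}
\begin{aligned}
(j,k-1,0)&\leftrightarrow(j,k,\tilde s_k),&&1\le k\le\ell,\\
(j-1,k,w_j)&\leftrightarrow(j,k,0),&&1\le j<n.
\end{aligned}
\label{eq:stages}
\end{equation}
At each stage, at most one move raises $j+k$ and at most one lowers it. The stages of a component therefore form a path, along which Load and Read alternate.

Consider the lowest stage of a clean component. It is empty, because by (C1) a loaded stage can always be lowered. It has $j=0$, because otherwise Read could be undone. By (C1) its pointer obeys $k<\ell$, so the next stage is $(0,k+1,\tilde s_{k+1})$. By (C2), $\tilde s_{k+1}=w_1$. This letter is flagged $+$, which forces $k=0$.

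Now suppose that the component contains $(i-1,i,\tilde s_i)$ with $i<\ell$. By (C2), $w_i=\tilde s_i$. This letter is not flagged $-$, so $\gamma_i$ is not the tail, and Read followed by Load leads to $(i,i+1,\tilde s_{i+1})$. By induction we reach $i=\ell$, where (C2) gives $w_\ell=\tilde s_\ell$. Hence $\gamma_\ell$ is the tail and the chain spells exactly $s$. Check (C3) excludes marked rings at $i=1$ and unmarked rings at $i=\ell$.

Conversely, let the background be a conformation of $s$. The $2\ell$ stages $(i-1,i-1,0)$ and $(i-1,i,\tilde s_i)$, $1\le i\le\ell$, are closed under Eq.~\eqref{eq:stages} and trigger no check. Each conformation thus supports exactly one clean component. We derive Eq.~\eqref{eq:gap} in Appendix~\ref{app:gap} of the End Matter.

The contact energy is the diagonal operator
\[
\hat H_{\rm chem}=\sum_{\langle xy\rangle}(1-\hat B_{xy})\,C_{\hat\eta_x\hat\eta_y},\qquad C_{0a}=C_{a0}\equiv0,
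\]
which commutes with $\hat H$. Setting $|\Omega\rangle=\sum_\gamma|\Omega_\gamma\rangle$, we obtain the exact identity
\begin{equation}
\mathcal Z_s=\langle\Omega|e^{-\beta\hat H_{\rm chem}}|\Omega\rangle .
\label{eq:Z}
\end{equation}
The gap turns this identity into a path integral of polynomial extent. Since $\|\hat H_{\rm chem}\|\le dJN$, the excited states contribute at most $2^{qN}e^{\beta dJN-\tau\Delta}$ to ${\rm Tr}\,e^{-\tau\hat H-\beta\hat H_{\rm chem}}$, while $\mathcal Z_s\ge e^{-\beta dJN}$. This trace therefore equals $\mathcal Z_s$ within relative error $\varepsilon$ once
\begin{equation}
\tau\ge\Delta^{-1}\big[N(q\ln2+2\beta dJ)+\ln(1/\varepsilon)\big].
\end{equation}
All the weights in its world-line expansion are nonnegative.

{\bf Thermal vacuum:} We can also let the messenger build the chain instead of reading it. In Appendix~\ref{app:thermal}, we use this idea to prove the following. \emph{For every $s$, $\beta\ge0$, and $0<\varepsilon<1$, there is a finite-range, frustration-free, gauge-invariant Hamiltonian with nonpositive off-diagonal elements, at most $q$ qubits per site, and a unique ground state. Measuring one register of this state gives a designated outcome with probability at least $1-\varepsilon$. That outcome leaves the background exactly in the state}
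\begin{equation}
\mathcal Z_s^{-1/2}\sum_\gamma e^{-\beta E(\gamma)/2}\,|\gamma\rangle .
\label{eq:gibbs}
\end{equation}
The magnitudes of the couplings do not depend on $N$ or $\ell$. The statement covers maximally compact chains, $\ell=N$, in every dimension, and it needs no assumption on the ergodicity of moves at fixed length.

{\bf Classical encodings:} It is natural to ask whether a different determinant, or a better QUBO, could achieve Eq.~\eqref{eq:Z} at constant cost per site. We show that neither can. Let $D\ge2$, and let $\sigma$ denote the \emph{visible} variables: links, letters, and charges.

First, consider a local action
\begin{equation}
W(\sigma)=\sum_\phi\int\mathcal D\bar\psi\,\mathcal D\psi\,\prod_xw_x(\sigma,\phi,\bar\psi,\psi),
\label{eq:W}
\end{equation}
with $m$ auxiliary bits and $m$ pairs of Grassmann variables per site. Each factor $w_x$ is Grassmann even and has a fixed range $R$. Its complex coefficients may depend arbitrarily on $x$ and $s$. The theory of Ref.~\cite{Panizza} has this form, with $m=M$. We ask only that, among configurations made of a single open chain, $W$ be nonzero exactly on the conformations of $s$. \emph{In a cube at filling close to $1/3$, all but a vanishing fraction of the sequences require}
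\begin{equation}
m=\Omega(\log\ell).
\label{eq:log}
\end{equation}
The proof is in Appendix~\ref{app:action}. The bound is tight, because storing the index of each residue on its site gives such an action with $m=O(\log\ell)$.

That solution uses interactions among a growing number of bits. Consider instead a classical Hamiltonian with $m$ bits per site, a fixed subset of which stores $\sigma$. Let it be a real polynomial of fixed degree $\kappa$, each monomial involving bits at mutual distance at most $R$. We ask that the visible parts of its ground states be exactly the conformations of $s$. \emph{In any cube of side at least $3\lceil\ell^{1/d}\rceil$, all but an exponentially small fraction of the sequences require}
\begin{equation}
m=\Omega\big(\ell^{1/(2d+\kappa+1)}\big).
\label{eq:poly}
\end{equation}
The proof is in Appendix~\ref{app:qubo}. Our $\hat H$ also has fixed range and fixed degree, so its constant cost is due to the off-diagonal terms.

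{\bf Illustrative application:} On the cubic lattice, Eq.~\eqref{eq:q} gives 16 qubits per site for the hydrophobic-polar (HP) model and 21 for a twenty-letter alphabet. A compact protein therefore takes $O(\ell)$ qubits and $O(\ell)$ short-range terms. By contrast, Eq.~\eqref{eq:poly} shows that a short-range QUBO needs $\Omega(\ell^{1/9})$ bits on each site.

The obstruction comes from the sequence. To see this, consider the setting simulated in Ref.~\cite{Panizza}, where the lattice is square and the sequence is summed over. There, one extra qubit per link replaces all the fermions. Give each active link a color in $\mathbb Z_3$, and require collinear active links at a site to have equal colors. At a corner, require the vertical color minus the horizontal one to be $+1$ if the links point west and north, or east and south, and $-1$ otherwise.

In either direction of travel, the color then rises by one at each left turn and falls by one at each right turn. On a simple closed lattice curve, left and right turns differ in number by $\pm4$ \cite{Hopf}, which is nonzero modulo 3. A ring thus has no coloring, whereas an open chain has exactly three. Summing over colors removes the rings and multiplies the weight of every single chain by 3.

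The same rule selects the Hamiltonian cycles of a rectangle. We impose degree two everywhere, waive the color rule at one corner site, and fix the color of one link there. With one binary variable per link and color, all these constraints are quadratic, and the ground states correspond one-to-one to the cycles. Hence the obstruction to classical local constraints discussed in Ref.~\cite{Rattacaso} disappears with fewer than $6N$ variables in total. Winding angles are a classical tool for planar loops \cite{KW}, and planar connectivity was already known to have local certificates \cite{Reinhardt}. The coloring is a small explicit certificate that also preserves the statistical weights.

{\bf Discussion and outlook:} The gauge-theory description of heteropolymers extends to a prescribed sequence of exact length at constant cost per site. Equations~\eqref{eq:log} and \eqref{eq:poly} show that this extension is out of reach for local actions and local classical Hamiltonians.

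These results concern the representation of the ensemble, and we have performed no simulations. The gap in Eq.~\eqref{eq:gap} separates valid from invalid states. It does not bound the time needed to explore the conformations, and we claim no gap for the thermal Hamiltonian. Efficient preparation of Eq.~\eqref{eq:gibbs} for all sequences and temperatures should not be expected, since HP folding is NP-hard \cite{Crescenzi,Berger}. It remains open how far the exponents in Eqs.~\eqref{eq:gap} and \eqref{eq:poly} can be improved, and whether a constant gap is possible with a constant number of qubits per site.

\section*{End Matter}
\appendix

\section{Bounding the spectral gap}
\label{app:gap}

In this appendix, we derive Eq.~\eqref{eq:gap}. The path of stages of any legal component contains at most $\ell$ Load moves, and these alternate with Read moves. The component therefore has at most $2\ell+2$ stages and $V\le2(\ell+1)N$ states. The energy of a real vector $\psi$ supported on it satisfies
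\begin{equation}
\mathcal E\ge\sum_{\text{moves }uv}(\psi_u-\psi_v)^2+\sum_{v\text{ penalized}}\psi_v^2 .
\end{equation}
Let $u$ maximize $|\psi_u|$, so that $\psi_u^2\ge\|\psi\|^2/V$.

If the component contains a penalized state $v$, join $u$ to $v$ by a simple path. Then $\psi_u$ is the sum of $\psi_v$ and of at most $V-1$ differences along the path. The Cauchy-Schwarz inequality gives $\psi_u^2\le V\mathcal E$.

If the component is clean and $\psi$ is orthogonal to its uniform state, some $v$ has $\psi_u\psi_v\le0$. Then $|\psi_u|\le|\psi_u-\psi_v|$, and a path from $u$ to $v$ gives the same bound.

In both cases $\mathcal E\ge\|\psi\|^2/V^2\ge\Delta\|\psi\|^2$. The illegal states have energy at least $1$, which completes the proof.

\section{Growing the Gibbs state}
\label{app:thermal}

Here we construct the Hamiltonian behind Eq.~\eqref{eq:gibbs}. It is of Rokhsar-Kivelson type \cite{RK,Verstraete}, and its moves are a local, sequence-specific form of growth and retraction \cite{BS}.

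We drop the marks and rule (R3). In (R1) we allow an \emph{isolated} occupied site, which has no arrows and no charge and counts as both head and tail. The unique head must carry $s_1$. We store the sequence backwards, on the sites $t_k=x_{\ell+1-k}$. Pointer $k\in\{1,\dots,\ell\}$ now means that exactly the bits at $t_1,\dots,t_k$ equal 1. The cargo is $0$, a letter $a$, a flagged letter $a^+$, or a new symbol $\star$. We set $\bar s_2=s_2^+$ and $\bar s_k=s_k$ for $k\ge3$.

Besides Hop, there are four reversible moves.

\emph{Load:} at $t_k$, $2\le k\le\ell$, pointer $k-1$ with $c=0$ is exchanged with pointer $k$ and $c=\bar s_k$.

\emph{Grow:} the messenger is on the tail $y$, with cargo $a^+$ if $y$ is isolated and cargo $a$ otherwise. It empties its cargo, places $a$ on a vacant neighbor $z$, and draws an arrow from $y$ to $z$. The charges $g_y$ and $g_z$ are flipped.

\emph{Slide:} an isolated site moves to a vacant site that is adjacent along the snake, and one counting bit is updated.

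\emph{Finish:} at $t_\ell=x_1$, with pointer $\ell$, cargo $0$ is exchanged with $\star$.

These moves preserve legality and commute with all the $\hat G_x$. We give a state $u$ the weight $\pi_u=e^{-\beta H_{\rm chem}(u)}$, multiplied by $\lambda^{i-1}$ if the messenger is at $x_i$ with cargo $\star$. Each move contributes the projector on $\sqrt{\pi_v}\,|u\rangle-\sqrt{\pi_u}\,|v\rangle$. This projector is local because the ratio $\pi_v/\pi_u$ is. The checks penalize three situations.

(C1$'$) The pointer is $k$, the messenger is at $t_k$ with a letter (flagged or not), and $k=1$ or $c\ne\bar s_k$. Alternatively, it is at $x_1$ with $\star$ and $k\ne\ell$.

(C2$'$) A flagged letter is carried on a site that has an arrow.

(C3$'$) An unflagged letter or $\star$ is carried on an isolated site.

The zero-energy states are spanned by the vectors $\sum_u\sqrt{\pi_u}\,|u\rangle$, one for each clean component. We now show that there is exactly one such component.

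In a clean component, (C1$'$) guarantees that any cargo can be returned by undoing Load or Finish. With an empty cargo, we can undo Grow whenever the chain has at least two sites. Repeating these steps, we reach an isolated site, an empty cargo, and some pointer $k$. If $k=\ell$, Finish leads to a violation of (C3$'$). If $1<k<\ell$, so does Load. Hence $k=1$. Load then produces a flagged cargo, and (C2$'$) shows that there are no rings. After undoing Load, we move the isolated site and the messenger to $x_1$. Every clean component contains this one state, so there is at most one.

Conversely, consider the ring-free legal states in which the chain spells $s_1\cdots s_n$ and $(k,c)$ is $(n,0)$, or $(n+1,\bar s_{n+1})$ with $n<\ell$, or $(\ell,\star)$ with $n=\ell$. This set is closed under the moves and triggers no check, so it is the clean component.

We now measure the messenger register at $x_N$. The outcome $\star$ selects the complete conformations, with a fixed matter configuration, and thus gives Eq.~\eqref{eq:gibbs}. Its total weight is $\lambda^{N-1}\mathcal Z_s$. The states with $\star$ elsewhere weigh at most $1/(\lambda-1)$ times as much. The remaining states number at most $2N^3(2d)^N$, and each weighs at most $e^{\beta dJN}$. With $A=2d\,e^{2\beta dJ}$, the probability of any other outcome is therefore at most
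\begin{equation}
\frac1{\lambda-1}+\frac{2N^3A^N}{\lambda^{N-1}}
\le\frac1{\lambda-1}+\Big(\frac{16A^2}{\lambda}\Big)^{N-1},
\end{equation}
where we used $N\ge2$. The choice $\lambda=18A^2/\varepsilon$ makes this at most $\varepsilon$.

\section{Bounding the size of local actions}
\label{app:action}

We prove Eq.~\eqref{eq:log} by a cut-and-paste argument of the kind used in communication complexity and local certification \cite{KN,GS}.

Take a cube of side $L$, and set $K=L^{d-1}$, $b=\lfloor L/12\rfloor$, and $\ell=4b(K+1)$. In a random sequence, two given windows of length $2b$ coincide with probability $D^{-2b}$, even if they overlap. Outside a fraction $\ell^2D^{-2b}$ of the sequences, all such windows are therefore distinct. We assume that this holds for $s$.

Cut the cube in the middle, perpendicular to the first axis. Order the $K$ rows parallel to that axis so that consecutive rows are adjacent. We consider chains that cross the cut once in each row, in this order. The crossings split such a chain into $K+1$ pieces, which lie alternately to the left and to the right. We take the first and last pieces to be straight, and piece $t$, for $1\le t<K$, to be a hairpin on rows $t$ and $t+1$.

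For $\alpha\in\{0,\dots,b-1\}^K$, let $4bt+2\alpha_t$ residues precede the $t$-th crossing. Every piece then has an even length between $2b$ and $6b$, so it fits in its half. This defines $b^K$ conformations.

Let $\sigma(\alpha,\alpha')$ combine the left half of conformation $\alpha$ with the right half of conformation $\alpha'$, letters included. It is a single open chain. Suppose that it spells $s$. Because windows are unique, each piece occupies the same positions of $s$ as it did in its original conformation. The two pieces that meet at crossing $t$ then force $\alpha_t=\alpha'_t$. Hence the matrix $W[\sigma(\alpha,\alpha')]$ is diagonal with nonzero diagonal entries, and its rank is $b^K$.

On the other hand, the left and right factors of Eq.~\eqref{eq:W} share only the variables in a slab of $O(RK)$ sites. Sum and integrate over the auxiliary variables outside the slab. Then expand in the visible values, the auxiliary bits, and the Grassmann monomials of the slab. This writes the matrix as a sum of $2^{O(RK(m+1))}$ terms of rank at most one. Comparing the two estimates gives $m+1=\Omega(\log b)$, which is Eq.~\eqref{eq:log}.

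If the links carry no arrows, $\sigma(\alpha,\alpha')$ might also spell $s$ backwards. We exclude this by discarding the sequences in which some word of length $2b$ occurs in both directions. Two given windows are reverses of each other only if at least $b$ disjoint pairs of letters agree, so the discarded fraction is at most $\ell^2D^{-b}$.

\section{Bounding the size of classical Hamiltonians}
\label{app:qubo}

We prove Eq.~\eqref{eq:poly} by showing that a small encoding would compress the sequence. A related use of boundary data appears in the study of tilings \cite{DLS}. Constants here depend only on $d$, $D$, $R$, and $\kappa$.

Let $p=\lceil\ell^{1/d}\rceil$, and let $r\le p$ be odd. Consider the three cubes
\begin{align*}
Q_-&=[1,p]^d,\\
Q&=[p+1,p+r]\times[1,r]^{d-1},\\
Q_+&=[p+r+1,2p+r]\times[r,r+p-1]^{d-1}.
\end{align*}
Since $r$ is odd, a snake fills $Q$ from $(p+1,1,\dots,1)$ to the opposite corner. Its ends are adjacent to corners of $Q_-$ and $Q_+$, where we attach snakes that fill these cubes. We obtain a self-avoiding track with at least $\ell$ sites on either side of $Q$.

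Divide $s_2\cdots s_{\ell-1}$ into blocks of $r^d$ letters. Fewer than $r^d+2$ letters of $s$ lie outside the blocks. For each block $t$, place the chain on the track so that this block fills $Q$. The link and charge variables of $Q$ are the same for all $t$. Choose a ground state with this conformation, and let $y_t$ be its bits on the $O(r^{d-1})$ sites outside $Q$ that lie within distance $R$ of it.

Let $H_Q(z,y)$ be the sum of the monomials that involve the bits $z$ of $Q$. For each $y$, minimize it over those $z$ that have the link and charge variables just described. Let $F(y)$ be the letters of the lexicographically first minimizer. Inserting the minimizer for $y_t$ into the chosen ground state cannot raise the energy, so it produces another ground state. That state has the same path, which must again spell $s$. Therefore $F(y_t)$ is block $t$.

Next, we count the possible functions $F$. The polynomial $H_Q$ has $P=O(r^dm^\kappa)$ real coefficients. The function $F$ is determined by the signs of the differences $H_Q(z,y)-H_Q(z',y)$, which are $S=2^{O(mr^d)}$ linear forms in these coefficients. The number $f(S,P)$ of sign patterns of $S$ linear forms in $P$ variables obeys
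\[
f(S,P)\le f(S-1,P)+2f(S-1,P-1).
\]
Indeed, a new hyperplane splits each face that it crosses into three, and these faces correspond to distinct faces of the arrangement induced on it. Thus $f(S,P)\le(2S+1)^P$, and $F$ can be specified with $O(m^{\kappa+1}r^{2d})$ bits.

The sequence is determined by $F$, the strings $y_t$, and the leftover letters. The number $\mathcal N$ of sequences that admit an encoding with $m$ bits per site therefore satisfies
\begin{equation}
\log_2\mathcal N\le c_1\big(m^{\kappa+1}r^{2d}+m\ell/r\big)
\end{equation}
for a constant $c_1\ge1$. Let $r$ be the smallest odd integer that is at least $4c_1m$, so that the second term contributes at most $\ell/4$. For a small enough constant $c_2$ and $m=\lfloor c_2\ell^{1/(2d+\kappa+1)}\rfloor$, the first term also contributes at most $\ell/4$. In that case $r^{d}\le\sqrt\ell$, so $r\le p$ as required. Encodings with fewer bits are included by padding. Hence at most $2^{\ell/2}$ of the $D^\ell$ sequences can be encoded at this cost, which proves Eq.~\eqref{eq:poly}.

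If the links carry no arrows, the modified ground state might spell $s$ backwards. Then $s$ would agree with its reversal outside one block. This happens for a fraction at most $\ell D^{\sqrt\ell-\lfloor\ell/2\rfloor}$ of the sequences, which we discard.

\begin{thebibliography}{99}
\bibitem{Lau} K. F. Lau and K. A. Dill, Macromolecules \textbf{22}, 3986 (1989).
\bibitem{Grassberger} P. Grassberger, Phys. Rev. E \textbf{56}, 3682 (1997).
\bibitem{Mansfield} M. L. Mansfield, J. Chem. Phys. \textbf{125}, 154103 (2006).
\bibitem{Perdomo} A. Perdomo, C. Truncik, I. Tubert-Brohman, G. Rose, and A. Aspuru-Guzik, arXiv:0801.3625.
\bibitem{Babbush} R. Babbush, A. Perdomo-Ortiz, B. O'Gorman, W. Macready, and A. Aspuru-Guzik, arXiv:1211.3422.
\bibitem{Robert} A. Robert, P. Kl. Barkoutsos, S. Woerner, and I. Tavernelli, arXiv:1908.02163.
\bibitem{Irback} A. Irb\"ack, L. Knuthson, S. Mohanty, and C. Peterson, arXiv:2205.06084.
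\bibitem{Scheiber} T. Scheiber, M. Heller, and A. Giebel, arXiv:2508.10660.
\bibitem{Micheletti} C. Micheletti, P. Hauke, and P. Faccioli, Phys. Rev. Lett. \textbf{127}, 080501 (2021).
\bibitem{Slongo} F. Slongo, P. Hauke, P. Faccioli, and C. Micheletti, Sci. Adv. \textbf{9}, eadi0204 (2023).
\bibitem{Panizza} V. Panizza, A. Roggero, P. Hauke, and P. Faccioli, Phys. Rev. Lett. \textbf{134}, 158101 (2025); arXiv:2411.11476.
\bibitem{Rattacaso} D. Rattacaso, D. Jaschke, A. Trovato, I. Siloi, and S. Montangero, arXiv:2603.12334.
\bibitem{Feynman} R. P. Feynman, Found. Phys. \textbf{16}, 507 (1986).
\bibitem{Kitaev} A. Yu. Kitaev, A. H. Shen, and M. N. Vyalyi, \emph{Classical and Quantum Computation} (AMS, 2002).
\bibitem{AGIK} D. Aharonov, D. Gottesman, S. Irani, and J. Kempe, arXiv:0705.4077.
\bibitem{GI} D. Gottesman and S. Irani, arXiv:0905.2419.
\bibitem{BCW} J. Bausch, T. S. Cubitt, and J. D. Watson, arXiv:1910.01631.
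\bibitem{Hopf} H. Hopf, Compositio Math. \textbf{2}, 50 (1935).
\bibitem{KW} M. Kac and J. C. Ward, Phys. Rev. \textbf{88}, 1332 (1952).
\bibitem{Reinhardt} K. Reinhardt, \emph{On some recognizable picture-languages}, in MFCS 1998, Lect. Notes Comput. Sci. \textbf{1450} (Springer, 1998).
\bibitem{Crescenzi} P. Crescenzi, D. Goldman, C. Papadimitriou, A. Piccolboni, and M. Yannakakis, J. Comput. Biol. \textbf{5}, 423 (1998).
\bibitem{Berger} B. Berger and T. Leighton, J. Comput. Biol. \textbf{5}, 27 (1998).
\bibitem{RK} D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. \textbf{61}, 2376 (1988).
\bibitem{Verstraete} F. Verstraete, M. M. Wolf, D. Perez-Garcia, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 220601 (2006).
\bibitem{BS} A. Berretti and A. D. Sokal, J. Stat. Phys. \textbf{40}, 483 (1985).
\bibitem{KN} E. Kushilevitz and N. Nisan, \emph{Communication Complexity} (Cambridge University Press, 1997).
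\bibitem{GS} M. G\"o\"os and J. Suomela, Theory Comput. \textbf{12}(19), 1 (2016).
\bibitem{DLS} B. Durand, L. A. Levin, and A. Shen, J. Symb. Log. \textbf{73}, 593 (2008).
\end{thebibliography}

\end{document}
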